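\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\nc}{\widetilde\chi}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Product formula for minimal affinizations]{Product formula for the limits of normalized characters of minimal affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Young conjectured that the normalized characters of minimal affinizations tend to an explicit product over the positive roots. We prove this conjecture and extend it to all regular minimal affinizations of types $D$ and $E$. The proof rests on a reflection relation among the $q$-characters of simple modules over shifted quantum affine algebras. The same relation shows, in every type, that the extended $QQ$-system is solved by simple modules, as conjectured by Frenkel and Hernandez.
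\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with Dynkin diagram $I$, and suppose that $q\in\C^\times$ is not a root of unity. Outside type $A$, a simple $U_q(\g)$-module usually does not extend to $U_q(\widehat\g)$. The smallest simple $U_q(\widehat\g)$-modules of a given highest weight $\lambda$ are called minimal affinizations \cite{Ch1}. For $\lambda=m\omega_i$ they are the Kirillov--Reshetikhin (KR) modules.

The characters of these modules simplify as $\lambda$ grows. Fix a non-empty $J\subseteq I$, and let $L_\lambda$ be a minimal affinization of highest weight $\lambda=\sum_{j\in J}\lambda_j\omega_j$. Write $\alpha=\sum_i[\alpha]_i\alpha_i$. In types $A,B,C,F,G$, Mukhin and Young \cite[Conjecture 6.3]{MY} predicted that
\begin{equation}\label{eq:MY}
\lim e^{-\lambda}\chi(L_\lambda)=\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-\max_{j\in J}[\alpha]_j}
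\end{equation}
as all $\lambda_j\to\infty$. Their formulation concerns generic parabolic Verma modules, and it follows from \eqref{eq:MY} by \cite[Corollary 5.6]{MY}.

To state our result, let $\psi_{i,a}$ be the $\ell$-weight equal to $1-az$ at the node $i$ and to $1$ elsewhere. Let $\nc(\Psi)$ be the normalized character of the simple module $L(\Psi)$ of highest $\ell$-weight $\Psi$. If $i=k_0,\dots,k_p=j$ is the path from $i$ to $j$, put $\delta(i,j)=-\sum_t B_{k_{t-1}k_t}$, where $B$ is the symmetrized Cartan matrix.

Let $\bar J$ be the smallest connected subdiagram containing $J$, and let $o$ be an end of $\bar J$. Order $J$ by $j\preceq k$ if $j$ lies on the path from $o$ to $k$, and let $J_j$ be the set of immediate successors of $j$. We consider the $\ell$-weights $\Psi=\prod_{j\in J}\psi_{j,x_j}\psi_{j,y_j}^{-1}$ that satisfy one of the two conditions
\begin{equation}\label{eq:link}
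\begin{aligned}
(+)&\quad x_k=y_jq^{\delta(j,k)}\quad\text{for all } j\in J,\ k\in J_j,\\
(-)&\quad x_j=y_kq^{\delta(j,k)}\quad\text{for all } j\in J,\ k\in J_j.
\end{aligned}
\end{equation}
Put $t_j=y_j/x_j$. By the classification in \cite{Ch1,CP1,CP2}, the highest $\ell$-weight of $L_\lambda$ is a constant times such a $\Psi$, with $t_j=q_j^{2\lambda_j}$, whenever $\bar J$ is linear or $J$ contains the trivalent node. We call this the regular case. It includes every $J$ in types $A,B,C,F,G$.

\begin{thm}\label{thm:main}
Let $\g$ be of any type, let $\Psi$ satisfy \eqref{eq:link}, and put
\[
\Pi=\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-m_\alpha},\qquad
m_\alpha=\sum_{j\in J}\max\Bigl(0,\ [\alpha]_j-\sum_{k\in J_j}[\alpha]_k\Bigr).
\]
\begin{enumerate}
\item If $t_j=q_j^{2\lambda_j}$ and all the integers $\lambda_j$ tend to $\infty$, then $\nc(\Psi)\to\Pi$.
\item If $\prod_{j\preceq l\preceq k}t_l\notin q^{\Z}$ for all $j\preceq k$ in $J$, then $\nc(\Psi)=\Pi$.
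\item If $\bar J$ is linear, then $m_\alpha=\max_{j\in J}[\alpha]_j$.
\end{enumerate}
In particular, the conjecture \eqref{eq:MY} is true.
\end{thm}

Naoi proved \eqref{eq:MY} in types $A,B,C$ \cite{Na1} and studied the regular case in type $D$ \cite{Na2}. Li and Naoi proved it in type $G_2$ \cite{LN}. For $|J|=1$, Lee \cite{Lee} proved it except at two nodes of $E_8$, and Negu\c t \cite{Ne1} then gave a uniform proof for all nodes. To our knowledge, Theorem~\ref{thm:main} is new for $|J|\ge2$ in types $F_4,E_6,E_7,E_8$. Our proof uses none of the earlier cases.

Lee's proof passes from node to node by a relation between the KR limit and its image under a simple reflection $s_i$. We show that reflections apply to a much larger class of simple modules, once shifted quantum affine algebras are allowed. Let $T_i$ be the braid operator on $\ell$-weights defined in \eqref{eq:T}. If the $i$-th component of $\Psi$ is a polynomial of degree $n$, then
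\begin{equation}\label{eq:key}
\nc(T_i\Psi)=(1-e^{-\alpha_i})^{-n}\,s_i\bigl(\nc(\Psi)\bigr).
\end{equation}
Theorem~\ref{thm:refl} is a more general form of this relation, for $q$-characters. Starting from one-dimensional modules, it produces the products
\[
\Pi_\mu=\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-\max(0,-\alpha(\mu))},\qquad \mu\text{ an integral coweight},
\]
and it determines exactly which simple modules of degree $\mu$ have this character.

\begin{thm}\label{thm:ext}
Let $\Psi$ have degree $\mu=w\eta$, where $w\in W$ and $\eta$ is dominant. Then $\nc(\Psi)=\Pi_\mu$ if and only if $\Psi=T_wZ$ for a polynomial $\ell$-weight $Z$. Otherwise $\nc(\Psi)>\Pi_\mu$ whenever the $e^{-\alpha_j}$ are given values in $(0,1)$.
\end{thm}

We also find that the $q$-characters of the modules $L(T_w\psi_{i,a})$ solve the extended $QQ$-system (Corollary~\ref{cor:QQ}). Frenkel and Hernandez conjectured this and proved it in rank two \cite{FH2}; see also \cite{GHL2,HN}. The simply-laced case is a theorem of Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW}, who use a categorical action of the Langlands dual Lie algebra. Geometric reflection functors in non-simply-laced types are studied in \cite{Ne2}. Our argument uses only the fusion product and the representation theory of rank one.

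Section~\ref{sec:2} collects the facts on $q$-characters that we need. The reflection relation is proved in Section~\ref{sec:3}. Section~\ref{sec:4} contains Theorem~\ref{thm:ext}, which includes the KR case, and the $QQ$-system. In Section~\ref{sec:5} we split the highest $\ell$-weight of a minimal affinization into factors covered by Theorem~\ref{thm:ext} and deduce Theorem~\ref{thm:main}.

\section{Normalized characters of simple modules}\label{sec:2}

\subsection*{Notation}
\begin{itemize}
\item $\alpha_i,h_i,\omega_i,\omega_i^\vee$: simple roots and coroots, fundamental weights and coweights.
\item $P,W,\Delta^+$: weight lattice, Weyl group, positive roots.
\item $C_{ij}=\alpha_j(h_i)$, $B_{ij}=d_iC_{ij}=B_{ji}$ with coprime $d_i\in\Z_{>0}$, and $q_i=q^{d_i}$.
\item $\M$: the group of monomials $\Psi=e^\lambda\prod\psi_{i,a}^{n_{i,a}}$, with $\lambda\in P$, $i\in I$, $a\in\C^\times$. We identify $\Psi$ with the $\ell$-weight $\Psi_i(z)=q_i^{\lambda(h_i)}\prod_a(1-az)^{n_{i,a}}$.
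\item $\wt\Psi=\lambda$, $\deg_i\Psi=\sum_an_{i,a}$, and $\deg\Psi=\sum_i(\deg_i\Psi)\,\omega_i^\vee$.
\item $a$ is a \emph{zero} of $\Psi$ at $i$ if $n_{i,a}>0$, and a \emph{pole} if $n_{i,a}<0$. Both are counted with multiplicity. $\Psi$ is \emph{polynomial} if it has no poles.
\item $A_{i,a}=e^{\alpha_i}\prod_j\psi_{j,aq^{-B_{ij}}}\,\psi_{j,aq^{B_{ij}}}^{-1}$. These elements are multiplicatively independent.
\end{itemize}

\subsection{Simple modules}
For $\Psi\in\M$, let $L(\Psi)$ be the simple module of highest $\ell$-weight $\Psi$ over the shifted quantum affine algebra \cite{FT} with shift $\deg\Psi$. Its weight spaces are finite-dimensional \cite{H}. In degree $0$ these are, up to constant factors in $\Psi$, the $U_q(\widehat\g)$-modules of \cite{MY}. We write $\chi_q(\Psi)$ for the $q$-character. Setting all $\psi_{i,a}=1$ in it gives the character $\chi(\Psi)=e^{\wt\Psi}\nc(\Psi)$.

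We use the following known facts; see \cite[Sections 4 and 5]{H}, and \cite[Section 6]{HJ} for (F3).
\begin{itemize}
\item[(F1)] $\Psi^{-1}\chi_q(\Psi)$ is a series in the $A_{j,c}^{-1}$ with constant term $1$. The degree of a term in these variables is called its \emph{depth}. The series does not depend on the constant factor of $\Psi$, and it is compatible with rescaling all spectral parameters. The coefficient of $e^{-\alpha_j}$ in $\nc(\Psi)$ is the number of poles of $\Psi$ at $j$. In particular $\chi_q(\Psi)=\Psi$ for polynomial $\Psi$.
\item[(F2)] (Fusion.) $\chi_q(\Psi)\chi_q(\Psi')$ is a sum of $q$-characters of simple modules, one of which is $\chi_q(\Psi\Psi')$.
\item[(F3)] $\psi_{j,b}\,\chi_q(\psi_{j,b}^{-1})$ is the limit as $m\to\infty$ of the normalized $q$-characters of the KR modules $L(\psi_{j,bq_j^{-2m}}\psi_{j,b}^{-1})$. It involves only the $A_{k,c}^{-1}$ with $c\in bq^\Z$.
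\end{itemize}

Let $x_j^\pm(z)=\sum_r x_{j,r}^\pm z^r$ and $\phi_j^\pm(z)$ be the Drinfeld currents. The relation between $\phi^\pm$ and $x^\pm$ has the following standard consequence (cf.\ \cite[Section 3]{MY}).
\begin{itemize}
\item[(F4)] On each weight space of $V=L(\Psi)$, the current $x_j^\pm(z)$ is a finite sum of components indexed by $c\in\C^\times$. The component at $c$ is killed by a power of $1-cz$, and it maps the $\ell$-weight space $V_\Phi$ to $V_{\Phi A_{j,c}^{\pm1}}$.
\end{itemize}
Recall also that $\phi_j^+(z)-\phi_j^-(z)$ is proportional to $[x^+_{j,0},x_j^-(z)]$. Hence on each weight space $\phi_j^\pm(z)$ are expansions of one rational function $\phi_j(z)$. It can be singular at $z=c^{-1}$ only if $x^-_j(z)$ has a component at $c$ that enters or leaves this weight space.

\subsection{Separated spectral parameters}
Let $S_d(\Psi)\subset\C^\times$ consist of the zeros and poles of $\Psi$, together with all $c$ such that some $A_{j,c}^{-1}$ occurs in $\Psi^{-1}\chi_q(\Psi)$ in depth at most $d+1$. By (F2) and (F3), there is a constant $R_d$, independent of $\Psi$, such that
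\begin{equation}\label{eq:Rd}
S_d(\Psi)\subseteq\{aq^s: a\text{ a zero or pole of }\Psi,\ |s|\le R_d\}.
\end{equation}
The next lemma is a bounded-depth form of the familiar simplicity of generic tensor products.

\begin{lemma}\label{lem:sep}
If $S_d(\Psi)\cap S_d(\Psi')=\emptyset$, then $\chi_q(\Psi\Psi')$ and $\chi_q(\Psi)\chi_q(\Psi')$ agree up to depth $d$.
\end{lemma}

\begin{proof}
Let $V=L(\Psi)$ and $V'=L(\Psi')$, with highest vectors $v$ and $v'$. The deformed Drinfeld coproduct \cite[Section 5]{H} makes $V\otimes V'\otimes\C(u)$ a module by the formulas
\begin{align*}
x_j^+(z)&\mapsto x_j^+(z)\otimes1+\phi_j^-(z)\otimes x_j^+(uz),\\
x_j^-(z)&\mapsto x_j^-(z)\otimes\phi_j^+(uz)+1\otimes x_j^-(uz).
\end{align*}
The vector $v\otimes v'$ is highest, of $\ell$-weight $\Psi(z)\Psi'(uz)$. Let $M\subset V\otimes V'$ be the part of total depth at most $d$. By the hypothesis and (F4), the function $\phi_j$ of each factor is regular where the currents of the other factor are supported. So the matrix entries between weight spaces of $M$ are regular at $u=1$. Call the specialized currents $X_j^\pm(z)$.

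The span of the coefficients of $X_j^\pm(z)$ is unchanged if we include those of $f(z)X_j^\pm(z)$, for Laurent polynomials $f$. We may prescribe $f$ to any order at the finitely many points of support. The two summands of $X^\pm_j(z)$ have disjoint supports, so the span contains $1\otimes x^-_{j,r}$ and $x^+_{j,r}\otimes1$. Moreover $\Psi'_j(z)$ is invertible on the support of the first factor, and $\Psi_j(z)$ on that of the second. So the span also contains operators that act as $x^-_{j,r}\otimes1$ on $V\otimes v'$ and as $1\otimes x^+_{j,r}$ on $v\otimes V'$. Since $V$ and $V'$ are simple, the $X^-$ generate $M$ from $v\otimes v'$, and the $X^+$ can take any non-zero weight vector of $M$ to $v\otimes v'$.

Consider words $E$ in the $x^+_{j,r}$ and $F$ in the $x^-_{j,r}$, of weights $\beta$ and $-\beta$, where $\beta$ has height at most $d$. The scalar by which $EF$ acts on a highest vector is a universal polynomial in the coefficients of the highest $\ell$-weight. For $\Psi\Psi'$ it can therefore be computed in $M$. The rank of this pairing between words is the dimension of the corresponding weight space of $L(\Psi\Psi')$. By the previous paragraph it is also the dimension of that weight space of $M$. Thus the ordinary characters agree up to depth $d$, and (F2) gives the same for $q$-characters.
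\end{proof}

\subsection{Restriction to a node}
Until the end of Section~\ref{sec:3} we fix $i\in I$ and write $\alpha=\alpha_i$, $\psi_a=\psi_{i,a}$ and $a^\pm=aq_i^{\pm2}$. Put
\[
D_a=\prod_{j\ne i}\prod_{k=1}^{-C_{ij}}\psi_{j,aq_i^{-C_{ij}-2k}},\qquad\text{so that}\qquad
A_{i,a}^{-1}=e^{-\alpha}\frac{\psi_{a^+}D_a}{\psi_{a^-}D_{a^+}}.
\]
The braid operator $T_i$ of \cite{Ch2,FH2} is the automorphism of $\M$ given by
\begin{equation}\label{eq:T}
T_ie^\lambda=e^{s_i\lambda},\qquad T_i\psi_{i,a}=D_a\psi_{a^-}^{-1},\qquad T_i\psi_{j,a}=\psi_{j,a}\quad(j\ne i).
\end{equation}
It satisfies $\deg T_i\Psi=s_i\deg\Psi$. With $b_l=bq_i^{-2l}$, define
\[
\tQ_b=\psi_b\sum_{l\ge0}e^{-l\alpha}\frac{D_{b_l}}{\psi_{b_l}\psi_{b_{l+1}}}
=T_i(\psi_b)\bigl(1+A_{i,b_1}^{-1}+A_{i,b_1}^{-1}A_{i,b_2}^{-1}+\cdots\bigr).
\]
For $b=aq_i^{2k}$ with $k\in\Z$, define the quantum Wronskian
\begin{equation}\label{eq:K}
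K_{a,b}=\psi_a\tQ_b-e^{-k\alpha}\psi_b\tQ_a.
\end{equation}
Then $K_{a,b}=-e^{-k\alpha}K_{b,a}$ and $K_{a,a}=0$. For $k\ge1$ we have
\begin{equation}\label{eq:Kfin}
K_{a,b}=\psi_a\psi_b\sum_{l=0}^{k-1}e^{-l\alpha}\frac{D_{b_l}}{\psi_{b_l}\psi_{b_{l+1}}};\qquad\text{in particular}\quad K_{b^-,b}=D_b.
\end{equation}

For $\Phi\in\M$, take the normalized $q$-character of the simple module of rank one with highest $\ell$-weight $\Phi_i(z)$. Write it in the variables $A_{i,c}^{-1}$, multiply it by $\Phi$, and call the result $L_i(\Phi)$. The series $K_{a,b}$ ($k\ge1$), $\psi_c$ and $\tQ_e$ are of this form. They correspond to the KR modules and the two kinds of prefundamental modules.

Every simple class of rank one is a product of such classes \cite[Section 9.4]{GHL1}; see also \cite[Section 4]{MY}. The statement in \cite{GHL1} is for parameters in one coset of $q_i^{2\Z}$, and Lemma~\ref{lem:sep} in rank one extends it to several cosets. Thus
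\begin{equation}\label{eq:fact}
L_i(\Phi)=\Phi^0\prod_tK_{a_t,b_t}\prod_{s=1}^m\psi_{c_s}\prod_{r=1}^{g}\tQ_{e_r},\qquad b_t=a_tq_i^{2k_t},\quad k_t\ge2,
\end{equation}
where $\Phi^0\in\M$ has no zeros or poles at $i$. The zeros of $\Phi$ at $i$ are the $a_t$ and $c_s$, and its poles are the $b_t^-$ and $e_r^-$. Indeed, a cancellation among them would contradict the count of poles in (F1). We have $m-g=\deg_i\Phi$. The number $g=g(\Phi)$ is the order of the pole of the ordinary character at $e^{-\alpha}=1$.

A \emph{slice} of a series is the part whose weights lie in one coset of $\Z\alpha$. All our series have a top slice, finitely many monomials of each weight, and weights bounded above in each slice. Such a series has a unique expansion, in the manner of \cite{FM},
\[
H=\sum_\Phi[H:\Phi]\,L_i(\Phi).
\]
The integer $[H:\Phi]$ depends only on the terms of $H$ with weights in $\wt\Phi+\Z_{\ge0}\alpha$. We write $H\le_iH'$ if $[H:\Phi]\le[H':\Phi]$ for all $\Phi$. We call $H$ \emph{$i$-finite} if each of its slices is a finite sum.

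\begin{lemma}\label{lem:res}
\begin{enumerate}
\item We have $\chi_q(\Psi)\ge_i0$, and the top slice of $\chi_q(\Psi)$ is $L_i(\Psi)$.
\item Let $H$ be a product of $q$-characters of simple modules. If $\Gamma$ lies in the top slice and $[H:\Gamma]>0$, then $\chi_q(\Gamma)\le_iH$.
\item Any product of series $L_i(\Phi)$ is $\ge_i0$. If it is a finite sum times $p$ factors $\tQ$, then it contains only $L_i(\Gamma)$ with $g(\Gamma)\le p$, and finitely many with $g(\Gamma)=p$.
\item $\chi_q(\Psi)$ is $i$-finite if and only if $g(\Psi)=0$.
\item If $Z=\prod_s\psi_{b_s}$, then $\chi_q(T_iZ)=\prod_s\tQ_{b_s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the $\ell$-weight spaces in one coset of the group generated by the $A_{i,c}$. By (F4), their sum is a module over the algebra of rank one. Within the coset, an $\ell$-weight is determined by its $i$-th component. This gives positivity. The top slice is generated by the highest vector and is killed by $x_j^+(z)$ for $j\neq i$. So it has no other singular vector and is simple.

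(2) By (F2), $H$ is a sum of $q$-characters of simple modules. By (1), the multiplicity of $\chi_q(\Gamma)$ in this sum is $[H:\Gamma]$, and all summands are $\ge_i0$.

(3) Positivity follows by taking top slices in (F2). For $p\ge1$, the weight multiplicities in depth $l$ grow like a positive constant times $l^{p-1}$. For $p=0$ they eventually vanish. Comparing with the growth of \eqref{eq:fact} gives the rest.

(4) Necessity follows from (1). Suppose $g(\Psi)=0$. Then $\Psi$ is a product of a polynomial $\ell$-weight, highest $\ell$-weights of KR modules, and factors $\psi_{j,b}^{-1}$ with $j\ne i$. By (F2) it suffices to treat $\psi_{j,b}^{-1}$. By (F3), $\nc(\psi_{j,b}^{-1})$ is a limit of $s_i$-invariant polynomials in the $e^{-\alpha_k}$. So if $e^{-\beta}$ occurs in it, then $[s_i\beta]_i\ge0$. This bounds $[\beta]_i$ on each slice.

(5) The top slice of $L(T_i\psi_b)$ has $q$-character $\tQ_b$. Its weight spaces are one-dimensional, and its $\ell$-weights have no poles at any $j\ne i$. So $\phi_j^+=\phi_j^-$ on it. By induction on depth, $x^-_{j,r}$ sends each vector of this slice to a singular vector, hence to $0$. This proves the case of one factor. In general, (F2) bounds $\chi_q(T_iZ)$ above by $\prod_s\tQ_{b_s}$, and its top slice equals this product by \eqref{eq:fact}.
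\end{proof}

\section{Reflection relations among normalized characters}\label{sec:3}

Following Frenkel and Hernandez \cite{FH1,FH2}, define a ring homomorphism $\Theta_i$ on $\Z[\M]$ by
\[
\Theta_ie^\lambda=e^{s_i\lambda},\qquad\Theta_i\psi_{i,a}=\tQ_a,\qquad\Theta_i\psi_{j,a}=\psi_{j,a}\quad(j\ne i).
\]
It is injective, because $\Theta_i\Phi$ equals $T_i\Phi$ plus terms of lower weight. We apply it slice by slice to $i$-finite series, and it remains multiplicative on them.

\begin{lemma}\label{lem:star}
For each $n\ge0$ there is a bijection
\[
\{\Phi:\deg_i\Phi=n,\ g(\Phi)=0\}\to\{\Gamma:\deg_i\Gamma=-n,\ g(\Gamma)=n\},\qquad\Phi\mapsto\Phi^*,
\]
such that $\Theta_iL_i(\Phi)=L_i(\Phi^*)$. If $\Phi$ has no poles at $i$, then $\Phi^*=T_i\Phi$.
\end{lemma}

\begin{proof}
Put $r_c=\psi_c/\tQ_c$. The identity $K_{c^-,c}=D_c$ reads $D_c/(\tQ_c\tQ_{c^-})=r_{c^-}-e^{-\alpha}r_c$. Hence the image of \eqref{eq:Kfin} under $\Theta_i$ telescopes:
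\[
\Theta_iK_{a,b}=\tQ_a\tQ_b\bigl(e^{(k-1)\alpha}r_a-e^{-\alpha}r_b\bigr)=e^{(k-1)\alpha}K_{a,b}.
\]
If $g(\Phi)=0$ and $\lambda=\wt\Phi$, then \eqref{eq:fact} gives
\begin{equation}\label{eq:ThetaL}
\Theta_iL_i(\Phi)=e^{(\sum_t(k_t-1)-\lambda(h_i))\alpha}\,\Phi^0\prod_tK_{a_t,b_t}\prod_{s=1}^n\tQ_{c_s}.
\end{equation}
By Lemma~\ref{lem:res}(3), this is a sum of series $L_i(\Gamma)$ with $g(\Gamma)\le n$. Since $\deg_i\Gamma=-n$, we have $g(\Gamma)=n$, and the sum is finite.

Now let $\Gamma$ be any $\ell$-weight with $\deg_i\Gamma=-n$ and $g(\Gamma)=n$. Its factorization \eqref{eq:fact} has $m=0$. Replace each $\tQ_e$ in it by $\psi_e$ and adjust the constant. This gives a non-zero finite sum $H_\Gamma\ge_i0$ with $\Theta_iH_\Gamma=L_i(\Gamma)$.

By injectivity of $\Theta_i$, $L_i(\Phi)$ is the sum of the $H_\Gamma$ over the terms of \eqref{eq:ThetaL}. So there is only one term, which defines $\Phi^*$. Conversely, expand any $H_\Gamma$ in the $L_i(\Phi)$ and apply $\Theta_i$. There can be only one term, and it has $\Phi^*=\Gamma$. Finally, if $\Phi$ has no poles at $i$, then $L_i(\Phi)=\Phi$, and the highest term of $\Theta_i\Phi$ is $T_i\Phi$.
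\end{proof}

The next lemma says that $\Theta_i$ can be moved from one factor of a product to the other, at the cost of terms of slower growth.

\begin{lemma}\label{lem:exch}
Let $g(\Psi)=0$, and let $c_1,\dots,c_n$ be the parameters $c_s$ in the factorization of $L_i(\Psi)$. For $N\in\Z$ put $Z=\prod_s\psi_{c_sq_i^{2N}}$. There is an integer $\nu$ with the following property. If $H\ge_i0$ is $i$-finite and its monomials lie in $\Psi\,\Z[A_{j,c}^{-1}]$, then
\[
[e^{\nu\alpha}H\,\Theta_i(Z):\Gamma]=[\Theta_i(H)\,Z:\Gamma]\qquad\text{whenever } g(\Gamma)\ge n.
\]
\end{lemma}

\begin{proof}
It suffices to take $H=L_i(\Phi)$, where $g(\Phi)=0$ and $\Phi/\Psi$ is a product of factors $A^{-1}_{j,c}$. Factor $H$ as in \eqref{eq:fact}, writing $c'_s$ for its parameters $c_s$. The zero and the pole of $A_{j,c}$ at $i$ lie in one coset of $q_i^{2\Z}$. So we may number the $c'_s$ so that $Z=\prod_{s=1}^n\psi_{z_s}$ with $z_s=c'_sq_i^{2l_s}$ and $l_s\in\Z$.

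In $H\Theta_i(Z)$ substitute, by \eqref{eq:K},
\[
\psi_{c'_s}\tQ_{z_s}=e^{-l_s\alpha}\psi_{z_s}\tQ_{c'_s}+K_{c'_s,z_s},
\]
and expand. Every term that contains some $K_{c'_s,z_s}$ is zero or, up to sign, a product of series $L_i$ with fewer than $n$ factors $\tQ$. By Lemma~\ref{lem:res}(3), it contributes nothing at $\Gamma$. By \eqref{eq:ThetaL}, the remaining term is $e^{-\nu\alpha}\Theta_i(H)Z$, where
\[
\nu=\sum_sl_s+\sum_t(k_t-1)-(\wt\Phi)(h_i).
\]

We must check that $\nu$ does not depend on $\Phi$. Define a homomorphism $\kappa:\M\to\C^\times$ by $\kappa(e^\lambda)=q_i^{2\lambda(h_i)}$, $\kappa(\psi_{i,a})=a$ and $\kappa(\psi_{j,a})=1$ for $j\ne i$. Then $q_i^{2\nu}=\kappa(Z)/\kappa(\Phi)$. Since $\kappa(A_{j,c})=1$ for all $j$ and $c$, this equals $\kappa(Z)/\kappa(\Psi)$.
\end{proof}

\begin{thm}\label{thm:refl}
If $g(\Psi)=0$, then $\Theta_i\chi_q(\Psi)=\chi_q(\Psi^*)$. In particular, with $n=\deg_i\Psi$,
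\[
\chi(\Psi^*)=(1-e^{-\alpha_i})^{-n}s_i\bigl(\chi(\Psi)\bigr).
\]
\end{thm}

\begin{proof}
Put $F=\chi_q(\Psi)$ and $G=\chi_q(\Psi^*)$. The series $F$ is $i$-finite by Lemma~\ref{lem:res}(4). Let $Z$ and $\nu$ be as in Lemma~\ref{lem:exch}, and put $\bar Z=T_iZ$. Then $\chi_q(Z)=Z$ and $\chi_q(\bar Z)=\Theta_iZ$. We begin with two observations. In each, how large $|N|$ must be depends on the fixed data.

(a) Fix $\Gamma,\Phi\in\M$ and a series $H$, and let $Y\in\{Z,\bar Z\}$. For large $|N|$,
\[
[H\chi_q(Y):\Phi Y]=[H:\Phi],\qquad[\chi_q(\Gamma Y):\Phi Y]=[\chi_q(\Gamma):\Phi].
\]
Indeed, by \eqref{eq:Rd} and Lemma~\ref{lem:sep}, $\chi_q(\Gamma Y)=\chi_q(\Gamma)\chi_q(Y)$ up to any prescribed depth. Taking top slices, $L_i(\Gamma Y)=L_i(\Gamma)\chi_q(Y)$ up to that depth. Only finitely many terms in the expansion of $H$ affect the first identity, so it follows. The second follows from the first.

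(b) If $\deg_i\Phi=-n$, then $g(\Phi Z)\ge n$ for $N\gg0$. For any $\Phi$, we have $g(\Phi\bar Z)\ge n$ for $N\ll0$. To see this, note that a factor $K$ in \eqref{eq:fact} pairs a zero $a$ with a pole in $aq_i^{2\Z_{>0}}$. For $N\gg0$, the $n$ zeros of $Z$ can be neither paired nor cancelled, so $g=m\ge n$. For $N\ll0$, the same is true of the $n$ poles of $\bar Z$.

\emph{Step 1: $G\le_i\Theta_iF$.} Take $N\gg0$ and put $X=e^{\nu\alpha}F\chi_q(\bar Z)$. By (b) and Lemmas~\ref{lem:exch} and~\ref{lem:star},
\[
[X:\Psi^*Z]=[L_i(\Psi^*)Z:\Psi^*Z]=1.
\]
Hence $\chi_q(\Psi^*Z)\le_iX$ by Lemma~\ref{lem:res}(2). All monomials of $G$ and $\Theta_iF$ have $\deg_i=-n$. For any such $\Phi$ and $N\gg0$, we obtain from (a), (b) and Lemma~\ref{lem:exch} that
\[
[G:\Phi]=[\chi_q(\Psi^*Z):\Phi Z]\le[X:\Phi Z]=[\Theta_i(F)Z:\Phi Z]=[\Theta_iF:\Phi].
\]

\emph{Step 2: equality.} By Step 1 and Lemma~\ref{lem:star}, $G=\Theta_iF'$ for a series $F'$ with $0\le_iF'\le_iF$ and top slice $L_i(\Psi)$. Take $N\ll0$ and put $X'=e^{-\nu\alpha}GZ$. By (b) and Lemma~\ref{lem:exch} applied to $F'$, for any fixed $\Phi$ we have
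\[
[X':\Phi\bar Z]=[F'\chi_q(\bar Z):\Phi\bar Z].
\]
For $\Phi=\Psi$ this number is $1$, so $\chi_q(\Psi\bar Z)\le_iX'$ by Lemma~\ref{lem:res}(2). Using (a), we get
\[
[F:\Phi]=[\chi_q(\Psi\bar Z):\Phi\bar Z]\le[X':\Phi\bar Z]=[F':\Phi]
\]
for every $\Phi$. Thus $F'=F$ and $G=\Theta_iF$.

Setting all $\psi_{j,a}=1$ sends each $\tQ_a$ to $(1-e^{-\alpha_i})^{-1}$. This gives the formula for $\chi(\Psi^*)$.
\end{proof}

Relation \eqref{eq:key} is the case in which $\Psi$ has no poles at $i$.

\section{Proof of the main theorem: extremal $\ell$-weights}\label{sec:4}

For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $T_w=T_{i_1}\cdots T_{i_l}$ and $\Theta_w=\Theta_{i_1}\cdots\Theta_{i_l}$. The $T_i$ satisfy the braid relations \cite{FH2}, so $T_w$ depends only on $w$.

\begin{prop}\label{prop:w}
Let $\eta$ be dominant and $\mu=w\eta$. Then $\Theta_w$ is defined on the $q$-character of every finite-dimensional simple module $V$ of degree $\eta$. It sends it to the $q$-character of a simple module of degree $\mu$ with character $w(\chi(V))\,\Pi_\mu$. Every simple module of degree $\mu$ with character in $\Z[P]\,\Pi_\mu$ arises from a unique $V$. If $V=L(Z)$ with $Z$ polynomial, then the resulting module is $L(T_wZ)$.
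\end{prop}

\begin{proof}
We use induction on the length of $w$. For $w=1$ we have $\Pi_\eta=1$ and there is nothing to prove. Otherwise put $i=i_1$, $\mu'=s_i\mu$ and $n=\alpha_i(\mu')$. Since the word is reduced, $n\ge0$. So $\Pi_{\mu'}$ has no factor for the root $\alpha_i$, and it is $i$-finite. As $s_i$ permutes $\Delta^+\setminus\{\alpha_i\}$,
\[
\Pi_\mu=(1-e^{-\alpha_i})^{-n}s_i(\Pi_{\mu'}).
\]
If $\deg\Psi=\mu'$ and $\chi(\Psi)=p\,\Pi_{\mu'}$ with $p\in\Z[P]$, then $g(\Psi)=0$. Theorem~\ref{thm:refl} gives $\chi(\Psi^*)=s_i(p)\,\Pi_\mu$.

Conversely, let $\deg\Gamma=\mu$ and $\chi(\Gamma)=p\,\Pi_\mu$. Then $g(\Gamma)\ge n$, since $\deg_i\Gamma=-n$. Also $g(\Gamma)\le n$, since the top slice of $p\,\Pi_\mu$ has a pole of order at most $n$. So $\Gamma=\Psi^*$ for a unique $\Psi$, and Theorem~\ref{thm:refl} gives $\chi(\Psi)=s_i(p)\,\Pi_{\mu'}$.

Finally, if $\nc(\Psi)=\Pi_{\mu'}$, then $\Psi$ has no poles at $i$ by (F1). So $\Psi^*=T_i\Psi$.
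\end{proof}

A simple module is one-dimensional exactly when its highest $\ell$-weight is polynomial. So the first assertion of Theorem~\ref{thm:ext} is the case $\dim V=1$ of Proposition~\ref{prop:w}. We call $\Psi$ \emph{extremal} if $\nc(\Psi)=\Pi_{\deg\Psi}$. This property is unaffected by constant factors and by rescaling all spectral parameters.

\begin{cor}\label{cor:ext}
\begin{enumerate}
\item Extremal $\ell$-weights exist in every degree $\mu$. Each has $\max(0,-\alpha_j(\mu))$ poles and $\max(0,\alpha_j(\mu))$ zeros at $j$.
\item Let $\Psi,\Psi'$ be extremal, of degrees $\mu,\mu'$. Suppose that $\beta(\mu)\beta(\mu')\ge0$ for all $\beta\in\Delta^+$. Then $\Psi\Psi'$ is extremal and $\Pi_{\mu+\mu'}=\Pi_\mu\Pi_{\mu'}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $T_wZ$ with $\deg Z=w^{-1}\mu$ dominant. The number of poles is given by (F1), and the degree then gives the number of zeros.

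(2) Choose $w$ with $w^{-1}(\mu+\mu')$ dominant. By the hypothesis, $w^{-1}\mu$ and $w^{-1}\mu'$ are dominant. Hence $\Psi=T_wZ$ and $\Psi'=T_wZ'$ with $Z,Z'$ polynomial, and $\Psi\Psi'=T_w(ZZ')$. The hypothesis also makes the exponents in $\Pi_\mu$ and $\Pi_{\mu'}$ add.
\end{proof}

Taking $\mu=-\omega_j^\vee$ in (1) shows that $\psi_{j,b}^{-1}$ is extremal. By (F3), this is the KR case of \eqref{eq:MY} proved in \cite{Lee,Ne1}.

\begin{proof}[End of the proof of Theorem~\ref{thm:ext}]
By (F2), $\nc(\Psi)$ is bounded coefficientwise by a product of series $\Pi_{-\omega_j^\vee}$. So it converges at the points in question. Write $T_w^{-1}\Psi=Z_1/Z_2$ with $Z_1,Z_2$ polynomial, and put $\mu_2=w\deg Z_2$. Then $T_wZ_1=\Psi\cdot T_wZ_2$, and (F2) gives the coefficientwise inequality
\[
\Pi_\mu\Pi_{\mu_2}=\nc(T_wZ_1)\le\nc(\Psi)\,\Pi_{\mu_2}.
\]
Evaluating, we get $\nc(\Psi)\ge\Pi_\mu$ at each point. Equality at one point forces equality of all coefficients above, and hence $\nc(\Psi)=\Pi_\mu$.
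\end{proof}

\begin{cor}\label{cor:QQ}
Put $Q_{w,i,a}=\chi_q(T_w\psi_{i,a})$. If $\ell(ws_i)>\ell(w)$, then
\[
Q_{w,i,aq_i^{-2}}\,Q_{ws_i,i,a}-e^{-w\alpha_i}\,Q_{w,i,a}\,Q_{ws_i,i,aq_i^{-2}}
=\prod_{j\ne i}\prod_{k=1}^{-C_{ij}}Q_{w,j,aq_i^{-C_{ij}-2k}}.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:w}, $Q_{w,j,a}=\Theta_w\psi_{j,a}$ and $Q_{ws_i,i,a}=\Theta_w\Theta_i\psi_{i,a}$. At each stage of $\Theta_w$, all these series have finite slices for the node about to be reflected. So we may apply $\Theta_w$ factor by factor to the identity $K_{a^-,a}=D_a$.
\end{proof}

Since $w\alpha_i>0$, these relations determine the series $Q_{w,i,a}$ recursively from $Q_{1,i,a}=\psi_{i,a}$. They are therefore the $Q$-variables of \cite{FH2}, up to the choice of normalization. This proves \cite[Conjectures 6.8 and 6.11]{FH2} in all types.

\section{Proof of the main theorem: minimal affinizations}\label{sec:5}

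We first identify the extremal $\ell$-weights that occur as factors of a minimal affinization. This requires no explicit computation with $T_w$.

\begin{prop}\label{prop:cluster}
Let $S,U\subset I$ be disjoint, and suppose that one of them is a singleton. Assume that no path from $S$ to $U$ has an interior node in $S\cup U$. Let
\[
\Psi=\prod_{i\in S}\psi_{i,a_i}^{-1}\prod_{j\in U}\psi_{j,b_j},\qquad\text{where } b_j=a_iq^{\delta(i,j)}\text{ for all } i\in S,\ j\in U.
\]
Then $\Psi$ is extremal.
\end{prop}

\begin{proof}
Let $\mu=\deg\Psi$. By Corollary~\ref{cor:ext}(1), there is an extremal $\ell$-weight of the form $\Psi'=\prod_{S}\psi_{i,a'_i}^{-1}\prod_{U}\psi_{j,b'_j}$. It suffices to show that $b'_j=a'_iq^{\delta(i,j)}$ for all $i\in S$ and $j\in U$, since $\Psi'$ is then a rescaling of $\Psi$.

Suppose this fails for a pair $i,j$, joined by the path $k_0,\dots,k_p$. Put $c_t=a'_iq^{\delta(i,k_t)}$ and
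\[
\Phi_t=\Psi'A_{k_0,c_0}^{-1}\cdots A_{k_{t-1},c_{t-1}}^{-1}\qquad(0\le t\le p+1).
\]
For $t\le p$, the monomial $\Phi_t$ has the pole $c_t$ at $k_t$. For $t\geq1$ this pole comes from the last factor, and for $t=p$ it survives because $b'_j\ne c_p$.

Assume that $\Phi_t$ occurs in $\chi_q(\Psi')$. As $\Phi_t/\Psi'$ contains no factor $A_{k_t,c}^{-1}$, the series $L_{k_t}(\Phi_t)$ occurs in the expansion of $\chi_q(\Psi')$ at the node $k_t$. By \eqref{eq:fact}, this series contains $\Phi_{t+1}$. By induction $\Phi_{p+1}$ occurs. So $e^{-\gamma}$ occurs in $\nc(\Psi')=\Pi_\mu$, where $\gamma=\alpha_{k_0}+\dots+\alpha_{k_p}$.

However, any decomposition of $\gamma$ into positive roots has a summand $\beta$ with $[\beta]_j=1$. For this root $\beta(\mu)=1-[\beta]_i\ge0$, so it does not appear in $\Pi_\mu$. This is a contradiction.
\end{proof}

In types $D$ and $E$, a \emph{leg} is a component of the diagram with the trivalent node removed.

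\begin{lemma}\label{lem:roots}
Let $\alpha\in\Delta^+$.
\begin{enumerate}
\item The coefficients $[\alpha]_k$ along any path in $I$ form a unimodal sequence.
\item If $\alpha$ is not supported on a given leg, then its coefficients along that leg weakly increase towards the trivalent node.
\end{enumerate}
\end{lemma}

\begin{proof}
In types $B,C,F,G$, part (1) is read off from the list of roots, as observed in \cite[Section 6]{MY}. Assume that $\g$ is simply-laced.

If (1) fails, there is a path $k_0,\dots,k_{p+1}$ with $p\ge1$ on which the interior coefficients are equal and smaller than both end coefficients. Then $\sum_{t=1}^p\alpha(h_{k_t})\le-2$. This forces $\alpha=-\sum_{t=1}^p\alpha_{k_t}$, which is absurd.

For (2), number the leg $1,\dots,s$ from its outer end, and let $s+1$ be the trivalent node. Put $\epsilon_t=[\alpha]_t-[\alpha]_{t-1}$ for $1\le t\le s+1$, with $[\alpha]_0=0$. For $t<u$ we have $\epsilon_t-\epsilon_u=\alpha(h_t+\dots+h_{u-1})\in\{0,\pm1\}$, because $\alpha$ is not supported on the leg. If some $\epsilon_t$ were negative, all would be non-positive. Their sum $[\alpha]_{s+1}$ would then be negative, which is impossible.
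\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adjoin to $J$ a least element $0$, and put
\[
\mu_0=\omega_o^\vee,\qquad\mu_j=\sum_{k\in J_j}\omega_k^\vee-\omega_j^\vee\quad(j\in J).
\]
Then $\prod_j\Pi_{\mu_j}=\Pi$. Since $\sum_j\mu_j=0$ and $\max(0,x)-\max(0,-x)=x$, also $\prod_j\Pi_{-\mu_j}=\Pi$.

Following the idea of \cite[Section 6]{MY}, we group the zeros and poles of $\Psi$ by spectral parameter. Write $\Psi=\Gamma_0\prod_{j\in J}\Gamma_j$, and attach a number $z_j$ to each factor, as follows:
\[
\begin{array}{lllll}
(+)&\Gamma_0=\psi_{o,x_o},&z_0=x_o,&\Gamma_j=\psi_{j,y_j}^{-1}\prod_{k\in J_j}\psi_{k,x_k},&z_j=y_j;\\[3pt]
(-)&\Gamma_0=\psi_{o,y_o}^{-1},&z_0=y_o,&\Gamma_j=\psi_{j,x_j}\prod_{k\in J_j}\psi_{k,y_k}^{-1},&z_j=x_j.
\end{array}
\]
By \eqref{eq:link} and Proposition~\ref{prop:cluster}, each $\Gamma_j$ is extremal. Its degree is $\mu_j$ in case $(+)$ and $-\mu_j$ in case $(-)$.

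Suppose that $j$ and $k$ are incomparable. Then they lie on the two legs not containing $o$, one on each. In particular, no three indices are pairwise incomparable. Let $\alpha\in\Delta^+$. If $\alpha(\mu_j)>0$, then $\alpha$ is supported on the leg of $j$ by Lemma~\ref{lem:roots}(2), so $\alpha(\mu_k)=0$. The same holds with $j$ and $k$ exchanged. Corollary~\ref{cor:ext}(2) now gives
\begin{equation}\label{eq:inc}
\nc(\Gamma_j\Gamma_k)=\nc(\Gamma_j)\,\nc(\Gamma_k)\qquad(j,k\text{ incomparable}).
\end{equation}

Fix a depth $d$. Write $q^{[r]}=\{q^s:s\in\Z,\ |s|\le r\}$, and put
\[
r_0=\max_{j,k\in I}\delta(j,k),\qquad\rho=2r_0+2R_d,\qquad R=|J|(\rho+r_0).
\]
We claim that $\nc(\Psi)$ agrees with $\Pi$ up to depth $d$, provided that
\begin{equation}\label{eq:far}
\prod_{j\preceq l\preceq k}t_l\notin q^{[R]}\qquad\text{for all } j\preceq k\text{ in }J.
\end{equation}

Join two indices $j,k\in J\cup\{0\}$ if $z_j/z_k\in q^{[\rho]}$, and consider the connected components. Within a component, all ratios $z_j/z_k$ lie in $q^{[|J|\rho]}$. On the other hand, for $j\prec k$, \eqref{eq:link} gives
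\[
z_k/z_j\in q^{[|J|r_0]}\Bigl(\prod_{j\prec l\preceq k}t_l\Bigr)^{\pm1}.
\]
So by \eqref{eq:far}, each component consists of one index or of two incomparable indices.

The zeros and poles of $\Gamma_j$ lie in $z_jq^{[r_0]}$. By \eqref{eq:Rd}, Lemma~\ref{lem:sep} applies to the products of the $\Gamma_j$ over any two disjoint unions of components. Applying it repeatedly and using \eqref{eq:inc}, we find that $\nc(\Psi)$ agrees up to depth $d$ with $\prod_j\nc(\Gamma_j)=\Pi$. This proves the claim.

In the situation of (1), condition \eqref{eq:far} holds once all $\lambda_j$ are large, because $q$ is not a root of unity. In the situation of (2), it holds for every $d$. This proves (1) and (2).

For (3), list $J$ as $j_1\prec\dots\prec j_r$, and put $c_t=[\alpha]_{j_t}$ and $c_{r+1}=0$. Then $m_\alpha=\sum_t\max(0,c_t-c_{t+1})$. By Lemma~\ref{lem:roots}(1) the sequence $(c_t)$ is unimodal, so this sum equals $\max_tc_t$.
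\end{proof}

\begin{remark}
When $\bar J$ is not linear, the exponent in \eqref{eq:MY} has to be replaced by $m_\alpha$. For example, take type $D_4$ with central node $2$, $J=I$ and $o=1$. The root $\alpha_2+\alpha_3+\alpha_4$ has $m_\alpha=2$, although its largest coefficient is $1$.

If $\bar J$ is not linear and $J$ misses the trivalent node, Theorem~\ref{thm:main} still applies to the $\ell$-weights \eqref{eq:link}. These do not account for all minimal affinizations in that case \cite{CP3}, and we make no claim about the others. Nor do we treat in full the further conjecture \cite[Conjecture 6.5]{MY}, which concerns other highest $\ell$-weights.
\end{remark}

\end{document}
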